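\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{Singularities of mean convex level set flow via closed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\graph}{\mathrm{graph}}
\newcommand{\reg}{\mathrm{reg}}
\providecommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Haslhofer and Hershkovits for $H$ and $\abs{A}/H$ along mean convex level set flow in a Riemannian manifold, and hence of their structure theorem. In place of elliptic regularization we use smooth flows of closed graphs, which are not mean convex. Both estimates follow from the maximum principle for a single function on these graphs, and they pass to the limit under uniform convergence.
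\end{abstract}

\section{Introduction}

Let $K_0$ be a mean convex domain in a Riemannian manifold $N^n$, that is, a smooth compact domain whose boundary has positive mean curvature. Its level set flow $\{K_t\}_{t\geq 0}$ is the largest evolution of $K_0$ by closed sets that never runs into a smooth closed mean curvature flow \cite{ES,CGG,Ilmanen_elliptic}. The sets $K_t$ shrink as $t$ increases. Their boundaries move smoothly by mean curvature at first, and may then pass through singularities.

The theory of these singularities is due to White \cite{white_size,white_nature,white_subsequent}; see Haslhofer--Kleiner \cite{HK} for another approach. White proved that blowup limits are convex if $n\leq 7$ or if $N$ is Euclidean, and he reduced the general case to a local lower bound for $\lambda_1/H$, where $\lambda_1$ is the smallest principal curvature. Haslhofer and Hershkovits \cite{HH} established this bound by means of an elliptic regularization with two parameters. The only other proof we know is the extension of their method to free boundary flows \cite{EHIZ}, which needs a third parameter.

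In this note we show that the main results of \cite{HH} have a much simpler proof. Write $\partial K_t^\reg$ for the set of points $p\in\partial K_t$ such that the flow is smooth in a space-time neighborhood of $(p,t)$. The first estimate says that the speed decays at most exponentially.

\begin{theorem}[Lower bound for $H$]\label{estimate1}
For every mean convex domain $K_0\subset N$ there are $H_0>0$ and $\rho<\infty$ such that, for all $t\geq 0$,
\begin{equation}
\inf_{\partial K_t^\reg}H\geq H_0e^{-\rho t}.
\end{equation}
\end{theorem}

The second estimate says that the speed dominates the full curvature.\footnote{The statement in the arXiv version of \cite{HH} has an infimum where a supremum is intended. We prove the bound for the supremum.}

\begin{theorem}[Upper bound for $\abs{A}/H$]\label{estimate2}
For every mean convex domain $K_0\subset N$ there are $C<\infty$ and $\rho<\infty$ such that, for all $t\geq 0$,
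\begin{equation}
\sup_{\partial K_t^\reg}\frac{\abs{A}}{H}\leq Ce^{\rho t}.
\end{equation}
\end{theorem}

A blowup limit at $(p,t)$, where $t>0$, is a limit of parabolic rescalings, by factors tending to infinity, about points of the flow that converge to $(p,t)$. Exactly as in \cite{HH}, White's reduction turns Theorem \ref{estimate2} into a description of all such limits.

\begin{theorem}[Structure theorem]\label{structurethm}
For a mean convex domain in a Riemannian manifold of any dimension, every blowup limit of the level set flow is smooth and convex up to its extinction time. Every backwardly selfsimilar blowup limit is a static multiplicity one plane, a round shrinking sphere, or a round shrinking cylinder.
\end{theorem}

\noindent\textbf{Applications.} The corollaries in \cite{HH} on topological change, on noncollapsing, and on the inscribed and outer radius use the double regularization only through these three theorems, so they too become independent of it. Our argument also recovers White's Euclidean bound for $\lambda_1/H$, see Remark \ref{rem_flat}.\\

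\noindent\textbf{Outline.} Since the flow stays in $K_0$, we may assume that $N$ is closed. We use the parabolic approximation of Evans and Spruck \cite{ES},
\begin{equation}\label{approx}
\partial_t v_\eps=\Delta_N v_\eps-\frac{D^2v_\eps(Dv_\eps,Dv_\eps)}{\eps^2+\abs{Dv_\eps}^2}\quad\textrm{on } N\times[0,\infty),\qquad v_\eps(\cdot,0)=v_0,
\end{equation}
which says that the graphs of $v_\eps/\eps$ move by mean curvature in $N\times\R$.

At first sight these graphs are of no use for estimating $\abs{A}/H$, because a graph over a closed manifold never has $H>0$ everywhere. The point is that we need not divide by $H$. The positive function $V=(\eps^2+\abs{Dv_\eps}^2)^{-1/2}$ solves the same linear equation as $H$, so the maximum principle applies to
\begin{equation}\label{def_G}
G=\frac{\sqrt{1+\abs{A}^2}}{V}.
\end{equation}
Although the curvature of the initial graph blows up as $\eps\to0$, the initial value of $G$ is bounded in terms of the $C^2$-norm of $v_0$ alone. Hence $G\leq C_0e^{\rho t}$, uniformly in $\eps$. This bounds the gradient of $v_\eps$, and also its Hessian in the directions tangent to the level sets. We carry this out in Sections \ref{sec_existence} and \ref{sec_estimate}, for arbitrary smooth $v_0$.

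Mean convexity enters only in Section \ref{sec_limit}. Let $u$ be the arrival time, so that $u=t$ on $\partial K_t$. For a suitable $v_0$, the limit of the $v_\eps$ equals $u(x)-t$ on a band of level sets. At regular points $\abs{Du}=1/H$, and the tangential Hessian of $u$ is $-A/H$. The two bounds for $v_\eps$ therefore become Theorems \ref{estimate1} and \ref{estimate2}.

Most of the work in \cite{HH} thus disappears. The graphs have no boundary, so there is no Dirichlet problem to solve, and no barriers or boundary estimates are needed. They are compact whether or not $K_t$ becomes extinct, so there is no second parameter. The factor $e^{\rho t}$ is constant on each graph and creates no gradient terms, so there is no improved Kato inequality. Finally, the proof of the two estimates uses neither Brakke flows nor the local regularity theorem.

The ingredients are classical. The maximum principle for $\abs{A}/V$ on Euclidean graphs is due to Ecker and Huisken \cite{EH}. The function $V$ is also central in \cite{HH}, where the elliptic equation ties it to $H$. Colding and Minicozzi \cite[Sec.~3]{CM} recently used the same maximum principle to bound the tangential Hessian of a level set function in $\R^3$, working on a single level set up to its first singular time. Theorem \ref{estimate1} by itself can also be deduced from the distance estimate for weak set flows in \cite[Sec.~5]{HW}. Our contribution is the observation that the Ecker--Huisken estimate is uniform along the Evans--Spruck approximation, and that in the limit it controls $\abs{A}/H$ through all singularities.

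\section{Existence of graphical approximators}\label{sec_existence}

In this section and the next, $N^n$ is a closed Riemannian manifold, $v_0\in C^\infty(N)$ is arbitrary, and $\eps\in(0,1]$. We first recall why the approximators exist for all time.

\begin{theorem}\label{existence_thm}
Problem \eqref{approx} has a smooth solution $v_\eps:N\times[0,\infty)\to\R$.
\end{theorem}

We begin with the geometry of $M_t=\graph(v_\eps(\cdot,t)/\eps)\subset N\times\R$. The symbols $D$ and $\Delta_N$ refer to $N$, while $\nabla$ and $\Delta$ refer to $M_t$. If $\tau$ is the unit vector in the $\R$-direction, then the upward unit normal of $M_t$ is
\begin{equation}
\nu=V(\eps\tau-Dv_\eps),\qquad\textrm{where}\quad V=\frac{1}{\sqrt{\eps^2+\abs{Dv_\eps}^2}}=\tfrac1\eps\langle\tau,\nu\rangle.
\end{equation}
A vector $X\in TN$ lifts to the tangent vector $\hat X=X+\tfrac1\eps\langle Dv_\eps,X\rangle\tau$ of $M_t$. Differentiating $\nu$ gives
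\begin{equation}\label{graph_formulas}
A(\hat X,\hat Y)=-V\,D^2v_\eps(X,Y),\qquad \abs{\hat X}^2=\abs{X}^2+\eps^{-2}\langle Dv_\eps,X\rangle^2.
\end{equation}
Taking the trace, we see that \eqref{approx} is equivalent to
\begin{equation}\label{speed}
V\partial_tv_\eps=-H.
\end{equation}
The left hand side is the normal velocity, so $M_t$ is a mean curvature flow. We write $\Box=\tfrac{d}{dt}-\Delta$, where $\tfrac{d}{dt}$ is the derivative along normal trajectories, and we set
\begin{equation}
P=\abs{A}^2+\Rc(\nu,\nu),
\end{equation}
where $\Rc$ is the Ricci tensor of $N\times\R$.

\begin{lemma}\label{lemma_V}
Along $M_t$ we have $\Box V=PV$.
\end{lemma}

\begin{proof}
Translation in the direction $\tau$ is an isometry, so it preserves mean curvature. The formula for the variation of mean curvature thus gives
\[
0=-\Delta\langle\tau,\nu\rangle-P\langle\tau,\nu\rangle+\langle\tau,\nabla H\rangle.
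\]
Since $\tau$ is parallel and $\tfrac{d}{dt}\nu=\nabla H$, the last term equals $\tfrac{d}{dt}\langle\tau,\nu\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence_thm}]
The equation is quasilinear parabolic, so it has a smooth solution on a maximal interval $[0,T)$. By the maximum principle and Lemma \ref{lemma_V}, we have $\abs{v_\eps}\leq\max\abs{v_0}$ and $V\geq e^{-t\max\abs{\Rc}}\min_{M_0}V$. If $T<\infty$, then $v_\eps$ and $Dv_\eps$ are bounded, and the equation is uniformly parabolic. The interior H\"older gradient estimate \cite[Ch.~VI]{LSU} and the Schauder estimates then bound all derivatives up to time $T$, contradicting maximality.
\end{proof}

\section{Approximate estimate for $H$ and $\abs{A}/H$}\label{sec_estimate}

We now prove the estimate on which everything rests. Its constants do not depend on $\eps$.

\begin{theorem}\label{main_bound}
Let $C_0=\max_N(1+\abs{Dv_0}^2+\abs{D^2v_0}^2)^{1/2}$. There is a constant $\rho=\rho(N)\geq0$ such that
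\begin{equation}\label{G_bound}
\sqrt{1+\abs{A}^2}\leq C_0e^{\rho t}\,V\qquad\textrm{on } M_t.
\end{equation}
In particular,
\begin{equation}\label{lipschitz}
\abs{Dv_\eps}\leq C_0e^{\rho t},\qquad \abs{\partial_tv_\eps}\leq\sqrt n\,C_0e^{\rho t},
\end{equation}
and
\begin{equation}\label{hessian}
\abs{D^2v_\eps(X,X)}\leq C_0e^{\rho t}\abs{X}^2\qquad\textrm{whenever } X\perp Dv_\eps.
\end{equation}
\end{theorem}

The left hand side of \eqref{G_bound} is almost a subsolution of the equation solved by $V$:

\begin{lemma}\label{lemma_Q}
The function $Q=\sqrt{1+\abs{A}^2}$ satisfies $\Box Q\leq(P+\rho)Q$ for some $\rho=\rho(N)\geq0$.
\end{lemma}

\begin{proof}
Huisken's evolution equation \cite[Cor.~3.5]{Huisken} has the form
\[
\Box\abs{A}^2=-2\abs{\nabla A}^2+2P\abs{A}^2+E,\qquad \abs{E}\leq c(n)\left(\abs{\Rm}\abs{A}^2+\abs{D\Rm}\abs{A}\right),
\]
where $\Rm$ is the curvature tensor of $N$. We have $P\abs{A}^2=PQ^2-P\leq PQ^2+\abs{\Rc}$, and each of $1$, $\abs{A}$, $\abs{A}^2$ is at most $Q^2$. Hence, with $\rho=c'(n)\max_N(\abs{\Rm}+\abs{D\Rm})$,
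\[
2Q\,\Box Q-2\abs{\nabla Q}^2=\Box (Q^2)\leq-2\abs{\nabla A}^2+2(P+\rho)Q^2.
\]
The lemma follows, because $\abs{\nabla Q}\leq\abs{A}\abs{\nabla A}/Q\leq\abs{\nabla A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_bound}]
By Lemmas \ref{lemma_V} and \ref{lemma_Q}, the smooth function $G=Q/V$ satisfies
\begin{equation}
\Box G=\frac{\Box Q-G\,\Box V}{V}+2\langle\nabla\log V,\nabla G\rangle\leq\rho G+2\langle\nabla\log V,\nabla G\rangle.
\end{equation}
Since $M_t$ is closed, the maximum principle gives $G\leq e^{\rho t}\max_{M_0}G$. By \eqref{graph_formulas} we have $\abs{\hat X}\geq\abs{X}$, and therefore $\abs{A}\leq V\abs{D^2v_\eps}$. Thus, at $t=0$,
\begin{equation}
G^2=\frac{1}{V^2}+\frac{\abs{A}^2}{V^2}\leq\eps^2+\abs{Dv_0}^2+\abs{D^2v_0}^2\leq C_0^2.
\end{equation}
This proves \eqref{G_bound}.

For \eqref{lipschitz}, note that $\abs{Dv_\eps}\leq1/V\leq G$, and that $\abs{\partial_tv_\eps}=\abs{H}/V\leq\sqrt n\,G$ by \eqref{speed}. For \eqref{hessian}, note that $X\perp Dv_\eps$ implies $\hat X=X$, so \eqref{graph_formulas} gives $\abs{D^2v_\eps(X,X)}\leq G\abs{X}^2$.
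\end{proof}

\section{Passing to the limit}\label{sec_limit}

It remains to choose $v_0$ and let $\eps\to0$. We use two foundational facts about level set flow.

\begin{enumerate}
\item[(a)] If $K_0$ is mean convex, then $K_{t'}\subseteq\mathrm{Int}(K_t)$ for $t'>t$, and the level set flow of $\partial K_s$ is $\{\partial K_{s+t}\}_{t\geq0}$. See \cite[Sec.~3]{white_size}.
\item[(b)] Let $N$ be closed, and let $v:N\times[0,\infty)\to\R$ be a continuous viscosity solution of the level set equation. Then for every $s\in\R$, the sets $\{v(\cdot,t)=s\}$ form the level set flow of $\{v(\cdot,0)=s\}$. This is the equivalence of the two usual definitions of the flow, see \cite{Ilmanen_manifold} and \cite[Sec.~8]{HW}.
\end{enumerate}
In (b), being a viscosity solution means the following. If $\phi$ is smooth and $v-\phi$ has a local maximum at a point with $t>0$, then at that point
\begin{equation}\label{viscosity}
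\partial_t\phi\leq\Delta_N\phi-D^2\phi(\eta,\eta)
\end{equation}
for some vector $\eta$ with $\abs{\eta}\leq1$, where $\eta=D\phi/\abs{D\phi}$ if $D\phi\neq0$. At a local minimum the same holds with the inequality reversed.

Let $K_0\subset N$ be a mean convex domain. Its flow stays in $K_0$, and depends only on the metric near $K_0$. We therefore replace $N$ by the double of a smooth compact neighborhood of $K_0$, equipped with a smooth metric that is unchanged near $K_0$. From now on $N$ is closed.

By (a), the arrival time $u$ is well defined on $\bigcup_{t\geq0}\partial K_t$. Fix $\delta>0$ such that the flow is smooth, with $H>0$, for $t\in[0,4\delta]$. Then $u$ is smooth on $K_0\setminus K_{4\delta}$. Choose a smooth nondecreasing function $\chi:[0,4\delta]\to\R$ that is constant near both endpoints and satisfies $\chi(s)=s$ on $[\delta,3\delta]$. We take as initial datum the smooth function
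\begin{equation}
v_0=\begin{cases}
\chi(0)&\textrm{on } N\setminus K_0,\\
\chi\circ u&\textrm{on } K_0\setminus K_{4\delta},\\
\chi(4\delta)&\textrm{on } K_{4\delta}.
\end{cases}
\end{equation}
This fixes the constants $C_0$ and $\rho$ of Theorem \ref{main_bound}, once and for all times.

\begin{theorem}\label{convergence}
There is a sequence $\eps_k\to0$ with the following property. If $p\in\partial K_T$ with $T\geq2\delta$, and $t=T-2\delta$, then $u$ is defined in a neighborhood of $p$, and $v_{\eps_k}(\cdot,t)+t\to u$ uniformly in that neighborhood.
\end{theorem}

\begin{proof}
By \eqref{lipschitz} and the Arzel\`a--Ascoli theorem, some sequence $v_{\eps_k}$ converges locally uniformly on $N\times[0,\infty)$ to a continuous function $v$ with $v(\cdot,0)=v_0$.

We check, as in \cite[Sec.~4]{ES}, that $v$ is a viscosity solution. Suppose that $v-\phi$ has a local maximum at a point with positive time. Adding a term of fourth order to $\phi$, we can make the maximum strict. Then $v_{\eps_k}-\phi$ has local maxima at points converging to the given one. At these points the first derivatives of $v_{\eps_k}$ and $\phi$ agree and $D^2v_{\eps_k}\leq D^2\phi$, so \eqref{approx} yields
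\[
\partial_t\phi\leq\Delta_N\phi-D^2\phi(\eta_k,\eta_k),\qquad \eta_k=\frac{D\phi}{\sqrt{\eps_k^2+\abs{D\phi}^2}}.
\]
Any subsequential limit $\eta$ of the $\eta_k$ is as required in \eqref{viscosity}. Minima are treated in the same way.

For $s\in(\delta,3\delta)$ we have $\{v_0=s\}=\partial K_s$, so (a) and (b) give $\{v(\cdot,t)=s\}=\partial K_{s+t}$. In other words, $u=v(\cdot,t)+t$ on the open set $\{\delta<v(\cdot,t)<3\delta\}$. This set contains $\partial K_{2\delta+t}=\partial K_T$.
\end{proof}

Uniform convergence is enough to carry \eqref{hessian} to the limit, by the following elementary lemma.

\begin{lemma}\label{touching}
Let $f_k$ and $f$ be smooth functions on a neighborhood of $p\in N$, with $f_k\to f$ uniformly and $Df(p)\neq0$. Suppose that $\abs{D^2f_k(X,X)}\leq L\abs{X}^2$ whenever $X\perp Df_k$. Then $\abs{D^2f(X,X)}\leq L\abs{X}^2$ for every $X\in T_pN$ with $X\perp Df(p)$.
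\end{lemma}

\begin{proof}
Let $\psi=f+d(\cdot,p)^4$, which is smooth near $p$. Since $f-\psi$ has a strict maximum at $p$, the functions $f_k-\psi$ have local maxima at points $p_k\to p$. There $Df_k=D\psi$ and $D^2f_k\leq D^2\psi$. In particular $Df_k(p_k)\to Df(p)\neq0$, so any $X\perp Df(p)$ is a limit of vectors $X_k\in T_{p_k}N$ with $X_k\perp Df_k(p_k)$. Letting $k\to\infty$ in
\[
-L\abs{X_k}^2\leq D^2f_k(X_k,X_k)\leq D^2\psi(X_k,X_k)
\]
gives $D^2f(X,X)\geq-L\abs{X}^2$. The upper bound follows by applying this to $-f_k$ and $-f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{estimate1} and \ref{estimate2}]
On the time interval $[0,2\delta]$ the flow is smooth and compact with $H>0$, so both estimates hold there for suitable $H_0$ and $C$. Let $p\in\partial K_T^\reg$ with $T>2\delta$, and set
\[
t=T-2\delta,\qquad L=C_0e^{\rho T},\qquad f_k=v_{\eps_k}(\cdot,t)+t.
\]
By Theorem \ref{convergence}, $f_k\to u$ uniformly near $p$. From here on, $H$, $A$ and the outward normal $\nu$ refer to the hypersurfaces $\partial K_s$.

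By \eqref{lipschitz}, $u$ is $L$-Lipschitz near $p$. Let $\gamma(s)\in\partial K_s$ be the normal trajectory with $\gamma(T)=p$. Its velocity is $-H\nu$, and $H\geq0$ because the sets $K_s$ shrink. Since
\[
\abs{s-T}=\abs{u(\gamma(s))-u(p)}\leq L\,d(\gamma(s),p),
\]
letting $s\to T$ gives
\begin{equation}
H(p)\geq 1/L=C_0^{-1}e^{-\rho T}.
\end{equation}
This proves Theorem \ref{estimate1}.

Since $H(p)>0$, the inverse function theorem shows that $u$ is smooth near $p$, with $Du=-\nu/H$. Differentiating along $\partial K_T$, we get
\begin{equation}
D^2u(X,X)=-\frac{A(X,X)}{H}\qquad\textrm{for } X\in T_p\partial K_T=Du(p)^\perp.
\end{equation}
By \eqref{hessian} and Lemma \ref{touching}, the left hand side has absolute value at most $L\abs{X}^2$. Hence every principal curvature at $p$ lies in $[-LH,LH]$, and
\begin{equation}
\frac{\abs{A}}{H}(p)\leq\sqrt{n-1}\,C_0e^{\rho T}.
\end{equation}
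This proves Theorem \ref{estimate2}.
\end{proof}

\begin{remark}\label{rem_flat}
If $K_0\subset\R^n$, we can take $N$ to be a large flat torus. Then $\rho=0$ in Lemma \ref{lemma_Q}, and both estimates are uniform in time.
\end{remark}

The last step is the same as in \cite{HH}. It uses White's reduction, which we now state.

\begin{theorem}[{White \cite[Thm.~1]{white_nature}, \cite[Appendix~B]{white_subsequent}}]\label{white_thm}
Let $(p,t)$, with $t>0$, be a singular point of a mean convex level set flow in a Riemannian manifold of any dimension. Assume that $\lambda_1/H$ is bounded below on the regular points in some space-time neighborhood of $(p,t)$. Then every blowup limit at $(p,t)$ is smooth and convex up to its extinction time, and the backwardly selfsimilar ones are static multiplicity one planes, round shrinking spheres, or round shrinking cylinders.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{structurethm}]
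At a regular point every blowup limit is a static multiplicity one plane. If $(p,t)$ is singular, then Theorem \ref{estimate2} gives $\lambda_1/H\geq-\abs{A}/H\geq-Ce^{\rho(t+1)}$ at all regular points up to time $t+1$, so Theorem \ref{white_thm} applies.
\end{proof}

\end{document}
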